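\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\topic}[1]{\medskip\noindent\underline{\textit{#1}}\ }

\begin{document}

\begin{center}
{\LARGE\bfseries Global weak solutions to the Stefan problem\\
with temperature-dependent surface tension\\[0.5ex]
and kinetic undercooling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent
\textbf{Abstract.}
We study the thermodynamically consistent two-phase Stefan problem with variable surface energy and kinetic undercooling, on the flat torus of dimension two or three. The interface in this model stores, transports and conducts heat. Its solutions were previously known to exist only until a singularity forms. Under conditions on the constitutive laws at the two ends of the temperature range, we construct a global weak solution from every set of finite perimeter and every temperature of finite energy and entropy. The interface is an integral varifold which obeys the nonlinear Gibbs--Thomson law. Energy is conserved locally, with no defect measure, and the local entropy inequality holds. We also prove that the large-time limit points of this solution are equilibria which carry the whole initial energy.

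\section*{Introduction}

Let $N\in\{2,3\}$, let $\Omega:=\R^N/\mathbb Z^N$, and let $Q:=(0,\infty)\times\Omega$. Let $I:=(0,\theta^*)$, with $0<\theta^*\le\infty$, be the range of admissible temperatures. At time $t$, an interface $\Gamma(t)$ divides $\Omega$ into two phases $\Omega_0(t)$ and $\Omega_1(t)$. We write $\nu$ for the outer unit normal of $\Omega_1(t)$, $V$ for the normal velocity, and $H$ for the mean curvature vector.

This paper is concerned with the following free boundary problem for $\Gamma(t)$ and a temperature $\theta$ which is continuous across $\Gamma(t)$.
\medskip

(S):
\begin{equation}\label{S}
\left\{
\begin{aligned}
&\kappa_j(\theta)\theta_t-\dv(d_j(\theta)\nabla\theta)=0
 &&\text{in }\Omega_j(t),\ j=0,1,\\
&\gamma(\theta)V=\sigma(\theta)H\cdot\nu+f(\theta)
 &&\text{on }\Gamma(t),\\
&\kappa_\Gamma(\theta)\partial_t^\circ\theta
 -\dv_\Gamma(d_\Gamma(\theta)\nabla_\Gamma\theta)\\
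&\qquad=[\![d(\theta)\partial_\nu\theta]\!]
 -\bigl(\theta f'(\theta)+\theta\sigma'(\theta)H\cdot\nu-\gamma(\theta)V\bigr)V
 &&\text{on }\Gamma(t).
\end{aligned}
\right.
\end{equation}
Here $\partial_t^\circ$ is the normal time derivative, and $[\![\,\cdot\,]\!]$ is the value in phase $0$ minus the value in phase $1$. The given functions are the bulk free energies $\psi_0,\psi_1$, the surface tension $\sigma$, the conductivities $d_0,d_1,d_\Gamma$, and the coefficient $\gamma>0$ of kinetic undercooling. The driving force is $f:=\psi_0-\psi_1$. The entropies, internal energies and heat capacities are
\begin{equation}\label{thermo}
\eta_j:=-\psi_j',\quad e_j:=\psi_j+\theta\eta_j,\quad \kappa_j:=e_j';
\qquad
\eta_\Gamma:=-\sigma',\quad e_\Gamma:=\sigma+\theta\eta_\Gamma,\quad
\kappa_\Gamma:=e_\Gamma'.
\end{equation}

Stefan problems with interfacial energy and entropy go back to Gurtin \cite{Gu}. The system (S) is the one studied by Pr\"uss--Simonett--Wilke \cite{PSW}, after the case of constant $\sigma$ had been treated by Pr\"uss--Simonett--Zacher \cite{PSZ}. These works, set in a bounded container whose wall the interface does not touch, establish local well-posedness and analyze the stability of equilibria. For large data, their results on global existence and convergence assume that no singularity occurs. It is also pointed out in \cite[Section 1]{PSW} that the temperature is not known to stay in its admissible range, and the question is raised of which constitutive laws keep it positive.

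Global weak solutions are known for simplified systems. Without kinetic undercooling they were obtained by Luckhaus \cite{Lu}, Almgren--Wang \cite{AW}, R\"oger \cite{Ro} and Kraus \cite{Kr}. With kinetic undercooling they were obtained by Soner \cite{So} and Mugnai--R\"oger \cite{MR2}, whose results are the closest to ours. In these systems the surface tension is independent of the temperature, and the heat balance has no surface energy term. For a recent thermodynamically consistent theory with diffuse interfaces, see Brunk--Fritz \cite{BF}. We know of no existence result for (S) that goes past singularities.

The main obstacle is that the energy density of (S) is a measure, whose singular part is the area of the interface weighted by $e_\Gamma(\theta)$. The heat equation has sources which are only bounded measures, so no continuity of $\theta$ is available. At the same time the interface may fold onto itself. Nevertheless, nonlinear functions of the trace of $\theta$ multiply the area, the velocity and the curvature in (S).

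Accordingly, we address the following two issues.
\begin{description}
\item[issue $\sharp1$)] Solvability of (S) for all time and for large data, with both laws of thermodynamics in local form, and with the temperature in $I$.
\item[issue $\sharp2$)] Large-time behavior, without any regularity hypothesis on the solution.
\end{description}
The answers are, in short:
\begin{description}
\item[(Main Theorem 1)] a global weak solution exists for all data of finite energy and entropy;
\item[(Main Theorem 2)] its large-time limit points are equilibria with the initial energy.
\end{description}
They rest on two auxiliary results:
\begin{description}
\item[(Theorem 1)] the solvability of a time-discrete scheme, with a family of entropy inequalities;
\item[(Theorem 2)] estimates which are uniform in the time step.
\end{description}
Our hypotheses restrict the constitutive laws near $0$ and near $\theta^*$; see Remark \ref{r:laws}. We do not treat $\gamma\equiv0$, and we prove neither uniqueness nor unit multiplicity.

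The scheme alternates between a forced mean curvature flow with frozen coefficients, which we build on \cite{MR1,MR2,RS}, and an implicit step for the energy. The temperature is estimated by the methods of Boccardo--Gallou\"et \cite{BG} and Alt--Luckhaus \cite{AL}. Interfacial measures with weights that converge only weakly in $L^2(0,T;H^1)$ also arise in the alternating scheme of Moll--Shirakawa--Watanabe \cite{MSW} for grain boundaries. There the limit is identified through the convergence of total variations. Lemma \ref{l:weights} is a counterpart for varifolds, in which a curvature bound takes the place of that convergence.

Section 1 collects the preliminaries. The Main Theorems are stated in Section 2, and Theorems 1 and 2 in Section 3. After the lemmas of Section 4, we prove Theorems 1 and 2 in Section 5 and the Main Theorems in Section 6.

\section{Preliminaries}

\topic{Basic notations.}
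We put $Q_T:=(0,T)\times\Omega$. Convergence of measures is weak-$*$ convergence, and convolutions act on $x$ only. A function in $W^{1,1}(\Omega)$ has a finite Lebesgue value at $\mathcal H^{N-1}$-a.e.\ point. We always use this representative, at a.e.\ time if the function depends on time. For BV-functions we refer to \cite{AFP}.

\topic{Varifolds (cf.\ \cite{Al,Si}).}
We identify an integral $(N-1)$-varifold on $\Omega$ with its weight measure $\lambda$. The projection onto its tangent plane is denoted by $P$. Its mean curvature vector $H$ is defined by $\dv(P\lambda)=H\lambda$, that is,
\[
\int_\Omega(P:\nabla\xi+H\cdot\xi)\,d\lambda=0
\quad\text{for all }\xi\in C^1(\Omega)^N .
\]
Let $\mu=dt\otimes\mu_t$ be a family of such varifolds. For smooth $\varphi$ we set
\[
\Delta_\mu\varphi:=P:\nabla^2\varphi+H\cdot\nabla\varphi .
\]
A bounded Borel function $w$ has the \emph{tangential gradient} $\nabla_\mu w\in L^2(\mu)^N$ on $Q_T$ if
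\begin{equation}\label{tang}
\int w\,(P:\nabla\xi+H\cdot\xi)\,d\mu=-\int\nabla_\mu w\cdot\xi\,d\mu
\quad\text{for all }\xi\in C_c^1(Q_T)^N .
\end{equation}

\topic{Moving interfaces.}
The following class is a variant of the $L^2$-flows of \cite{MR1}. We denote by $\cM(T)$ the set of triples $(\chi,\mu,v)$ with these properties.
\begin{description}
\item[\textmd{(M1)}] $\mu=dt\otimes\mu_t$ on $Q_T$, and for a.e.\ $t$ the measure $\mu_t$ is an integral varifold with mean curvature $H(t)$. Moreover, $\mu_t(\Omega)$ is essentially bounded and $H,v\in L^2(\mu)^N$.
\item[\textmd{(M2)}] $\chi\in C([0,T];L^1(\Omega;\{0,1\}))$. There is a field $\nu$ with $|\nu|\le1$ such that $-D\chi(t)=\nu(t)\mu_t$ for a.e.\ $t$, and $\partial_t\chi=(v\cdot\nu)\mu$ in $\mathscr D'(Q_T)$.
\item[\textmd{(M3)}] $\partial_t\mu+\dv(v\mu)$ is a finite measure on $Q_T$.
\end{description}
Thus $\nu$ is the outer normal divided by the multiplicity on the reduced boundary of $\{\chi(t)=1\}$, and it vanishes elsewhere. We set
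\[
\|(\chi,\mu,v)\|_T:=\esssup_{0<t<T}\mu_t(\Omega)
+\int_{Q_T}(|H|^2+|v|^2)\,d\mu+|\partial_t\mu+\dv(v\mu)|(Q_T).
\]

\topic{Known facts.}
We use four results from the literature.
\begin{description}
\item[(Fact 1) (Allard \cite{Al})] If integral varifolds $\lambda_n$ satisfy $\sup_n\int(1+|H_n|)\,d\lambda_n<\infty$, then a subsequence converges as varifolds to an integral varifold.

\item[(Fact 2) (Hutchinson \cite{Hu})] Let $\mu_n\to\mu$ be nonnegative measures on a compact set, and let $\|g_n\|_{L^2(\mu_n)}$ be bounded. Then, along a subsequence, $g_n\mu_n\to g\mu$ for some $g$ with $\|g\|_{L^2(\mu)}\le\liminf_n\|g_n\|_{L^2(\mu_n)}$.

\item[(Fact 3)] If $\lambda$ is an integral varifold with $H\in L^2(\lambda)^N$, then
\begin{equation}\label{MZ}
\int_\Omega w^2\,d\lambda\le C\Bigl(\int_\Omega(1+|H|^2)\,d\lambda\Bigr)
\|w\|_{L^2(\Omega)}\|w\|_{H^1(\Omega)}
\quad\text{for }w\in H^1(\Omega)\cap L^\infty(\Omega).
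\end{equation}
Indeed, the monotonicity formula gives $\lambda(B_r(x))\le Cr^{N-1}\int(1+|H|^2)\,d\lambda$; see \cite[\S17]{Si} for $N=2$ and \cite[Appendix]{KS} for $N=3$. By the Meyers--Ziemer inequality \cite[Theorem 5.12.4]{Zi}, a bound $\lambda(B_r(x))\le Ar^{N-1}$ implies $\int|g|\,d\lambda\le CA\|g\|_{W^{1,1}}$. One takes $g=w^2$. This way of controlling traces on varifolds is used in \cite{Sc}.

\item[(Fact 4) (Mugnai--R\"oger)] Let $W(z):=\frac14(1-z^2)^2$ and $c_W:=\int_{-1}^1\sqrt{2W}\,dz$. For smooth functions $z_\eps$ on $[0,T]\times\Omega$, put
\[
m_\eps:=\tfrac\eps2|\nabla z_\eps|^2+\tfrac1\eps W(z_\eps),
\qquad w_\eps:=-\eps\Delta z_\eps+\tfrac1\eps W'(z_\eps).
\]
Assume that $\sup_t\int_\Omega m_\eps\,dx+\int_{Q_T}(\eps|\partial_tz_\eps|^2+\eps^{-1}w_\eps^2)\,dxdt$ stays bounded as $\eps\downarrow0$. Then there are a pair $(\mu,v)$ satisfying (M1) and $\chi\in C([0,T];L^1(\Omega;\{0,1\}))$ such that, along a subsequence and for every $t\in[0,T]$,
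\[
z_\eps(t)\to2\chi(t)-1\ \text{in }L^1(\Omega),\qquad
m_\eps(t)\to c_W\mu_t,\qquad |D\chi(t)|\le\mu_t .
\]
Moreover, as measures on $Q_T$,
\[
\eps|\nabla z_\eps|^2\to c_W\mu,\qquad
w_\eps\nabla z_\eps\to c_WH\mu,\qquad
-\eps\,\partial_tz_\eps\nabla z_\eps\to c_Wv\mu .
\]
This is \cite[Theorem 3.1, Proposition 4.4 and Lemma 4.5]{MR2}, which relies on \cite{RS}. For periodic boundary conditions, see \cite[Remark 2.3]{MR1}.
\end{description}

\section{Main Theorems}

We make the following assumptions, with a fixed constant $L\ge1$.
\begin{description}
\item[\textmd{(A1)}] $\psi_0,\psi_1\in C^2(I)$, the capacities $\kappa_0,\kappa_1$ extend continuously to $[0,\theta^*)$, and
\[
\kappa_0\ge L^{-1},\qquad L^{-1}\le\kappa_1/\kappa_0\le L,\qquad
|e_0-e_1|\le L,\qquad\lim_{\theta\uparrow\theta^*}e_0(\theta)=\infty .
\]
Adding one constant to both free energies, we normalize $e_0(0)=0$.
\item[\textmd{(A2)}] $d_j\in C([0,\theta^*))$ and $L^{-1}\le d_j/\kappa_0\le L$ for $j=0,1$.
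\item[\textmd{(A3)}] $\sigma\in C^2([0,\theta^*))$ is positive and concave, and $e_\Gamma\le L$. Also, $d_\Gamma\in C([0,\theta^*))\cap L^1(I)$ and $0\le d_\Gamma(\theta)\le L\min\{\theta,\kappa_0(\theta)\}$.
\item[\textmd{(A4)}] $0<\gamma\in C([0,\theta^*))$, and the functions $a:=\sigma/\gamma$, $b:=f/\gamma$ satisfy $L^{-1}\le a\le L$ and $|b|\le L$.
\item[\textmd{(A5)}] $\chi^0\in BV(\Omega;\{0,1\})$, and $\theta^0:\Omega\to I$ is a Borel function with $e_0(\theta^0),\log\theta^0\in L^1(\Omega)$.
\end{description}
The values of $\theta^0$ on the reduced boundary of $\{\chi^0=1\}$ are the initial surface temperature.

\begin{rem}[Scope of the assumptions]\label{r:laws}
With $\theta^*=\infty$, one may take equal constant heat capacities, constant $d_0,d_1$, an affine $f$, $d_\Gamma=0$, $\sigma=\sigma_0+\sigma_1\theta$ and $\gamma=\gamma_0(1+\theta)$, where $\sigma_0,\sigma_1,\gamma_0>0$.

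In \cite{PSW}, $\sigma$ is concave and decreases to zero at a critical temperature $\theta_c$. Any such laws with $\gamma>0$ can be kept unchanged on a given interval $[p,q]\subset(0,\theta_c)$, and modified outside it so that (A1)--(A4) hold. Choose $\theta^*\in(q,\theta_c)$. Near $0$, let $\sigma$ be affine and let $\kappa_j,d_j,\gamma$ be positive constants. Near $\theta^*$, let $\kappa_j=d_j=(\theta^*-\theta)^{-1}$. Let $d_\Gamma$ vanish near both ends.

The assumptions do restrict high temperatures. If $\theta^*<\infty$, reaching $\theta^*$ must cost infinite energy. If $\sigma$ is bounded, then $f$ must be bounded.
\end{rem}

We record some consequences of (A1)--(A4). Since $\eta_j'=\kappa_j/\theta$, the function $\eta_j$ is comparable to $\log\theta$ near $0$, and $\eta_j\le C(1+e_0)$ on $I$. Hence $\psi_j=e_j-\theta\eta_j$ extends continuously to $0$, and
\begin{equation}\label{fzero}
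|(f/\sigma)(\theta)-(f/\sigma)(0)|\le C\theta|\log\theta|
\quad\text{for small }\theta>0 .
\end{equation}
By concavity, $e_\Gamma$ is nondecreasing and $e_\Gamma\ge\sigma(0)>0$. The function $\eta_\Gamma$ is bounded, being nondecreasing with $-\sigma'(0)\le\eta_\Gamma\le L/\theta$.

\topic{Additional notations.}
By (A3), the functions
\[
D_1(\theta):=\int_0^\theta d_\Gamma(y)\,dy,\qquad
D_2(\theta):=\int_0^\theta\frac{d_\Gamma(y)}y\,dy,\qquad
D_3(\theta):=\int_0^\theta\frac{\sqrt{d_\Gamma(y)}}y\,dy
\]
are bounded. A subscript $\chi$ selects the phase, as in $e_\chi(\theta)$. The initial energy and entropy are the measures
\[
\mathcal E^0:=e_{\chi^0}(\theta^0)\,dx+e_\Gamma(\theta^0)|D\chi^0|,\qquad
\mathcal S^0:=\eta_{\chi^0}(\theta^0)\,dx+\eta_\Gamma(\theta^0)|D\chi^0| .
\]
A \emph{test function} is an element of $C_c^\infty([0,\infty)\times\Omega)$.

\begin{defn}[Solutions to (S)]\label{d:sol}
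A quadruple $(\theta,\chi,\mu,v)$ is a solution to (S) if the following conditions hold.
\begin{description}
\item[\textmd{(S0)}] $\chi(0)=\chi^0$, $\theta:Q\to I$ is measurable, and $e_0(\theta),\log\theta\in L^\infty(0,\infty;L^1(\Omega))$. For every $T>0$, we have $(\chi,\mu,v)\in\cM(T)$,
\[
e_0(\theta)\in L^{11/10}(0,T;W^{1,11/10}(\Omega)),\qquad
\log\theta\in L^2(0,T;H^1(\Omega)),
\]
and $D_3(\theta)$ has a tangential gradient on $Q_T$. (The two displayed conditions imply that $\theta$ is defined $\mu$-a.e., with values in $I$.)
\item[\textmd{(S1)}] (Gibbs--Thomson law) $\gamma(\theta)v=\sigma(\theta)H+f(\theta)\nu$ holds $\mu$-a.e. Also, Brakke's inequality \cite{Br} holds for every test function $\varphi\ge0$:
\begin{equation}\label{brakke}
\int_Q\varphi\,H\cdot v\,d\mu\le
\int_Q(\varphi_t+v\cdot\nabla\varphi)\,d\mu+\int_\Omega\varphi(0)\,d|D\chi^0| .
\end{equation}
\item[\textmd{(S2)}] (Energy balance) For every test function $\varphi$,
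\begin{multline*}
\int_Q\bigl(e_\chi(\theta)\varphi_t-d_\chi(\theta)\nabla\theta\cdot\nabla\varphi\bigr)\,dxdt\\
+\int_Q\bigl(e_\Gamma(\theta)(\varphi_t+v\cdot\nabla\varphi)
 +D_1(\theta)\Delta_\mu\varphi\bigr)\,d\mu
+\int_\Omega\varphi(0)\,d\mathcal E^0=0 .
\end{multline*}
\item[\textmd{(S3)}] (Entropy inequality) For every test function $\varphi\ge0$,
\begin{multline*}
\int_Q\bigl(\eta_\chi(\theta)\varphi_t-d_\chi(\theta)\nabla\log\theta\cdot\nabla\varphi\bigr)\,dxdt\\
+\int_Q\bigl(\eta_\Gamma(\theta)(\varphi_t+v\cdot\nabla\varphi)
 +D_2(\theta)\Delta_\mu\varphi\bigr)\,d\mu
+\int_\Omega\varphi(0)\,d\mathcal S^0\\
\le-\int_Q\varphi\,d_\chi(\theta)|\nabla\log\theta|^2\,dxdt
-\int_Q\varphi\Bigl(|\nabla_\mu D_3(\theta)|^2+\frac{\gamma(\theta)}\theta|v|^2\Bigr)\,d\mu .
\end{multline*}
\end{description}
\end{defn}

\begin{rem}[Consistency]
Suppose that $\mu_t$ is the area measure of a smoothly moving boundary, and that $\theta$ is smooth up to it from both sides. By (S1) and (M2), $v=V\nu$ and the second line of \eqref{S} holds. By the transport theorem, (S2) gives the first line of \eqref{S}, together with
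\[
\kappa_\Gamma\partial_t^\circ\theta-\dv_\Gamma(d_\Gamma\nabla_\Gamma\theta)
=[\![d\,\partial_\nu\theta]\!]+(e_0-e_1+e_\Gamma H\cdot\nu)V .
\]
This is the third line, because $e_0-e_1=f-\theta f'$ and $e_\Gamma=\sigma-\theta\sigma'$. So a regular weak solution is a classical one.

In general, \eqref{brakke} allows area to be lost at singularities, and (S2) then requires its energy to be accounted for locally. The sudden vanishing that is possible for Brakke flows cannot remove the phase boundary, because of (M2). The combination of a local energy equality with an entropy inequality is familiar from heat-conducting fluids \cite{BFM}.
\end{rem}

\begin{mainthm}[Global existence]
Under {\rm(A1)--(A5)}, the system {\rm(S)} has a solution in the sense of Definition \ref{d:sol}. In particular, for a.e.\ $t>0$,
\begin{equation}\label{cons}
\int_\Omega e_{\chi(t)}(\theta(t))\,dx+\int_\Omega e_\Gamma(\theta(t))\,d\mu_t
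=\mathcal E^0(\Omega).
\end{equation}
\end{mainthm}

\begin{mainthm}[Large-time behavior]
Let $(\theta,\chi,\mu,v)$ be the solution constructed for Main Theorem 1. Every sequence $t_n\to\infty$ has a subsequence along which
\[
e_0(\theta(t_n+\cdot))\to e_0(\theta_\infty)\ \text{in }L^1(Q_1),\qquad
\chi(t_n)\to\chi_\infty\ \text{in }L^1(\Omega),
\]
and $\mu_{t_n+t}\to\lambda_\infty$ for a.e.\ $t\in(0,1)$. Here $\theta_\infty\in I$ is a constant, $\chi_\infty\in BV(\Omega;\{0,1\})$, and $\lambda_\infty\ge|D\chi_\infty|$ is an integral varifold, possibly zero, with mean curvature $H_\infty$. They satisfy
\[
\sigma(\theta_\infty)H_\infty\lambda_\infty=f(\theta_\infty)D\chi_\infty,
\qquad
\int_\Omega e_{\chi_\infty}(\theta_\infty)\,dx
+e_\Gamma(\theta_\infty)\lambda_\infty(\Omega)=\mathcal E^0(\Omega).
\]
\end{mainthm}

\section{Approximating problem}

We take $u=e_0(\theta)$ as the unknown. The approximate solutions may have $u\le0$, and positivity will be proved only in the limit. Let $\Theta:\R\to[0,\theta^*)$ be the inverse of $e_0$ on $[0,\infty)$, extended by zero. It is Lipschitz by (A1). For a function $g$ of the temperature, we write
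\[
g[r]:=g(\Theta(r)),\qquad r\in\R .
\]
With $\ell:=e_0-e_1$, we define, for $r\in\R$ and $c\in[0,1]$,
\[
e(r,c):=r-c\,\ell[r],\qquad
k(r,c):=\frac{(1-c)d_0[r]+c\,d_1[r]}{\kappa_0[r]},\qquad
k_\Gamma(r):=\frac{d_\Gamma[r]}{\kappa_0[r]} .
\]
Then $\partial_re$ and $k$ lie in $[L^{-1},L]$. The function $k_\Gamma$ is bounded and integrable, and it is the derivative of $D_1[\,\cdot\,]$.

Fix a time step $\tau\in(0,1)$ and put $t_i:=i\tau$. Let $\rho$ be an even standard mollifier at the scale $\sqrt\tau$. Put $u^0:=e_0(\theta^0)$ and $\hat u:=\min\{u^0,1/\tau\}$. The scheme starts from $\chi(0):=\chi^0$, $\mu_0:=|D\chi^0|$ and
\[
Z_0:=e(\hat u,\rho*\chi^0)+\rho*(e_\Gamma[u^0]\mu_0).
\]
We also set $u_0:=0$; this only fixes the coefficients of the first step.

\medskip\noindent
(AP)$_\tau$: for $i=1,2,\dots$, carry out the following two steps.
\begin{description}
\item[\textmd{(AP1)}] Continue $(\chi,\mu,v)$ to an element of $\cM(t_i)$, with $\mu_t$ defined for every $t$ and $\mu_{t_i}=|D\chi(t_i)|$, so that
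\begin{equation}\label{aplaw}
v=(\rho*a[u_{i-1}])H+(\rho*b[u_{i-1}])\nu
\quad\text{on }(t_{i-1},t_i)\times\Omega,
\end{equation}
and so that, for all $0\le t'\le t''\le t_i$ and all smooth $\varphi\ge0$,
\begin{equation}\label{apbrakke}
\int_\Omega\varphi(t)\,d\mu_t\Big|_{t=t'}^{t=t''}\le
\int_{t'}^{t''}\!\!\int_\Omega(\varphi_t+v\cdot\nabla\varphi-\varphi\,H\cdot v)\,d\mu .
\end{equation}
\item[\textmd{(AP2)}] With the notation
\[
c_i:=\rho*\chi(t_i),\qquad m_i:=\rho*\mu_{t_i},\qquad
\langle g\rangle_i:=\frac1\tau\int_{t_{i-1}}^{t_i}\rho*(g\mu_t)\,dt,
\]
find $u_i\in H^1(\Omega)$ such that
\begin{equation}\label{apheat}
\frac{Z_i-Z_{i-1}}\tau=\dv\bigl(K_i\nabla u_i-e_\Gamma[u_i]\langle v\rangle_i\bigr)
\quad\text{in }H^1(\Omega)^*,
\end{equation}
where $Z_i:=e(u_i,c_i)+e_\Gamma[u_i]m_i$ and $K_i:=k(u_i,c_i)\,\mathrm{Id}+k_\Gamma(u_i)\langle P\rangle_i$.
\end{description}
A bar denotes the piecewise constant interpolation; for example, $\bar u=u_i$ on $(t_{i-1},t_i]$.

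The multiplier $1/\theta$ is not available in \eqref{apheat}. We use bounded substitutes for it.

\begin{defn}\label{d:family}
An \emph{entropy family} consists of a bounded, nonincreasing Lipschitz function $\beta:\R\to\R$ and Lipschitz functions $s_0,\Lambda,M$ such that
\[
s_0'=\beta,\qquad \Lambda'(r)=\beta'(r)\ell[r],\qquad
M'(r)=\beta'(r)e_\Gamma[r],\qquad M\ge0 .
\]
Its bulk and surface entropies are
\[
s(r,c):=s_0(r)-c\bigl(\beta(r)\ell[r]-\Lambda(r)\bigr),\qquad
s_\Gamma(r):=\beta(r)e_\Gamma[r]-M(r).
\]
\end{defn}

Since $\beta'\in L^1(\R)$, the functions $\Lambda$, $M$ and $s_\Gamma$ are bounded. In particular, $M\ge0$ can always be arranged by adding a constant.

\begin{thm}[Solvability and discrete entropy inequalities]\label{t:1}
The problem {\rm(AP)$_\tau$} has a solution. Given an entropy family, put
\[
S_0:=s(\hat u,c_0)+\rho*(s_\Gamma(u^0)\mu_0),\qquad
S_i:=s(u_i,c_i)+s_\Gamma(u_i)m_i\quad(i\ge1).
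\]
Then, for $i\ge1$ and $0\le\zeta\in C^1(\Omega)$,
\begin{multline}\label{apent}
\int_\Omega\frac{S_i-S_{i-1}}\tau\,\zeta\,dx
+\int_\Omega\bigl(\beta(u_i)K_i\nabla u_i-s_\Gamma(u_i)\langle v\rangle_i\bigr)\cdot\nabla\zeta\,dx\\
\ge\int_\Omega\zeta\bigl(|\beta'(u_i)|K_i\nabla u_i\cdot\nabla u_i
+M(u_i)\langle H\cdot v\rangle_i+\Lambda(u_i)\langle v\cdot\nu\rangle_i\bigr)\,dx .
\end{multline}
\end{thm}

For $u\in L^1(0,T;W^{1,1}(\Omega))$, we set
\[
\cN_T(u):=\|u\|_{L^\infty(0,T;L^1(\Omega))}
+\int_{Q_T}\frac{|\nabla u|^2}{(1+|u|)^{6/5}}\,dxdt .
\]

\begin{thm}[Uniform estimates]\label{t:2}
For every $T>0$ there is $C_T$, independent of $\tau$, such that
\begin{gather}
\|(\chi,\mu,v)\|_T+\cN_T(\bar u)
+\sum_{t_{i-1}\le T}\|Z_i-Z_{i-1}\|_{C^2(\Omega)^*}\le C_T,\label{est1}\\
\|\bar c-\rho*\chi\|_{L^1(Q_T)}+\|\bar m-\rho*\mu\|_{L^1(Q_T)}\le C_T\sqrt\tau .\label{est2}
\end{gather}
\end{thm}

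\section{Auxiliary lemmas}

In this section $T>0$ is fixed. The first lemma identifies $v$ with the velocity of the phase. Its proof adapts the blow-up argument of \cite[Propositions 3.3 and 4.5]{MR1}.

\begin{lem}\label{l:kin}
Let $(\mu,v)$ satisfy {\rm(M1)} and {\rm(M3)}. Let $\chi\in BV(Q_T;\{0,1\})$ satisfy $-D_x\chi=\nu\mu$ and $|\partial_t\chi|\ll\mu$. Then $\partial_t\chi=(v\cdot\nu)\mu$.
\end{lem}

\begin{proof}
The measure $\lambda:=|D_{t,x}\chi|$ is $\mathcal H^N$ restricted to the space-time reduced boundary. Write $\mu=g\lambda+\mu^\perp$ with $\mu^\perp\perp\lambda$. Since $\lambda\ll\mu$, we have $g>0$ $\lambda$-a.e. Put $X:=(1,v)$ and $\omega:=\dv_{t,x}(X\mu)$.

By De Giorgi's theorem and differentiation of measures, $\lambda$-a.e.\ point $y_0$ has the following properties. The measure $\lambda$ has a tangent hyperplane $\Pi$ at $y_0$; the point $y_0$ is a $\lambda$-Lebesgue point of $gX$; and
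\[
(|X|\mu^\perp)(B_r(y_0))=o(r^N),\qquad|\omega|(B_r(y_0))=O(r^N).
\]
Testing $\omega$ with $r^{1-N}\zeta((\cdot-y_0)/r)$ and letting $r\downarrow0$, we get
\[
g(y_0)X(y_0)\cdot\int_\Pi\nabla\zeta\,d\mathcal H^N=0
\quad\text{for all }\zeta\in C_c^1(\R^{N+1}).
\]
Hence $X(y_0)\in\Pi$. This means that $\partial_t\chi+v\cdot D_x\chi=0$.
\end{proof}

\begin{lem}[Frozen coefficients]\label{l:frozen}
Let $a_*,b_*\in C^\infty(\Omega)$ with $a_*>0$, and let $\chi_*\in BV(\Omega;\{0,1\})$. There is $(\chi,\mu,v)\in\cM(T)$, with $\mu_t$ defined for every $t$, such that
\[
\chi(0)=\chi_*,\qquad\mu_0=|D\chi_*|,\qquad\mu_T=|D\chi(T)|,\qquad v=a_*H+b_*\nu,
\]
and \eqref{apbrakke} holds for $0\le t'\le t''\le T$.
\end{lem}

\begin{proof}
We use the notation of (Fact 4). By \cite{Mo}, there are smooth data $z_\eps(0)$ with values in $[-1,1]$ such that $z_\eps(0)\to2\chi_*-1$ in $L^1(\Omega)$ and $m_\eps(0)\to c_W|D\chi_*|$. The equation
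\begin{equation}\label{AC}
\eps\,\partial_tz_\eps=-a_*w_\eps+b_*\frac{1-z_\eps^2}{\sqrt2}
\end{equation}
has a global smooth solution with values in $[-1,1]$, since $\pm1$ are solutions. Its last term is $b_*\sqrt{2W(z_\eps)}$. Put $\Phi(z):=\int_{-1}^z\sqrt{2W}$. Direct computation gives
\begin{equation}\label{local}
\partial_tm_\eps-\dv(\eps\,\partial_tz_\eps\nabla z_\eps)=w_\eps\partial_tz_\eps
=-\frac\eps{a_*}|\partial_tz_\eps|^2+\frac{b_*}{a_*}\partial_t\Phi(z_\eps).
\end{equation}
We have $|\partial_t\Phi(z_\eps)|\le\sqrt\eps\,|\partial_tz_\eps|\sqrt{2m_\eps}$. So Young's and Gronwall's inequalities, together with \eqref{AC}, yield the hypothesis of (Fact 4). Let $(\chi,\mu,v)$ be the limit, and define $\nu$ by $-D\chi(t)=\nu(t)\mu_t$.

Since $\Phi(z_\eps)\to c_W\chi$ in $L^1(Q_T)$, multiplying \eqref{AC} by $-\nabla z_\eps$ and passing to the limit gives $v=a_*H+b_*\nu$. The bound on $\partial_t\Phi(z_\eps)$ gives $|\langle\partial_t\chi,\zeta\rangle|\le C\|\zeta\|_{L^2(\mu)}$, so that $|\partial_t\chi|\ll\mu$. The right side of \eqref{local} is bounded in $L^1(Q_T)$, which gives (M3). Lemma \ref{l:kin} now gives (M2).

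Next, multiply \eqref{local} by $\varphi\ge0$ and integrate over $(t',t'')\times\Omega$. For any continuous field $\xi$,
\[
\eps|\partial_tz_\eps|^2\ge-2\eps\,\partial_tz_\eps\nabla z_\eps\cdot\xi-\eps|\nabla z_\eps|^2|\xi|^2 .
\]
After this substitution all the terms converge. (The mass of each of them over a time interval of length $h$ is $O(\sqrt h)$, uniformly in $\eps$, so the endpoints do no harm.) Letting $\xi\to v$ in $L^2(\mu)$ produces the source term
\[
-|v|^2/a_*+(b_*/a_*)\,v\cdot\nu=-H\cdot v .
\]
This proves \eqref{apbrakke}. It remains true when $\mu_T$ is replaced by the smaller measure $|D\chi(T)|$.
\end{proof}

\begin{lem}[Compactness of interfaces]\label{l:comp}
Let $(\chi_n,\mu_n,v_n)\in\cM(T)$, with $\|(\chi_n,\mu_n,v_n)\|_T$ bounded. There is $(\chi,\mu,v)\in\cM(T)$ such that, along a subsequence, $\chi_n\to\chi$ in $C([0,T];L^1(\Omega))$, $\mu_{n,t}\to\mu_t$ for a.e.\ $t$, and
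\begin{equation}\label{pairs}
(1,P_n,H_n,v_n,\nu_n,v_n\cdot\nu_n)\mu_n\to(1,P,H,v,\nu,v\cdot\nu)\mu
\quad\text{on }\overline{Q_T}.
\end{equation}
\end{lem}

\begin{proof}
By (M2), $\chi_n(t)$ is bounded in $BV(\Omega)$ and
\begin{equation}\label{holder}
\|\chi_n(t'')-\chi_n(t')\|_{L^1(\Omega)}\le C|t''-t'|^{1/2}.
\end{equation}
By (M3), $t\mapsto\mu_{n,t}$ has uniformly bounded essential variation in $C^1(\Omega)^*$. The theorems of Ascoli and Helly give the first two convergences. By Fatou's lemma and (Fact 1), $\mu_t$ is integral for a.e.\ $t$.

Let $J_{n,R}$ be the set of times at which $\int|H_n|^2\,d\mu_{n,t}\le R$. Its complement has measure at most $C/R$. An integral varifold is determined by its weight. Hence (Fact 1) shows that, for a.e.\ $t$,
\[
1_{J_{n,R}}(t)\,(P_n\mu_{n,t}-P\mu_t)\to0 .
\]
Integrating in $t$ and letting $R\to\infty$, we obtain $P_n\mu_n\to P\mu$.

(Fact 2) provides limits $H,v,\nu\in L^2(\mu)^N$. The identities $\dv(P_n\mu_n)=H_n\mu_n$ and $-D_x\chi_n=\nu_n\mu_n$ pass to the limit, and so do $|\nu_n|\le1$ and the bound in (M3). By (Fact 2) again, $\partial_t\chi_n=(v_n\cdot\nu_n)\mu_n$ converges to a measure $\partial_t\chi$ which is absolutely continuous with respect to $\mu$. Lemma \ref{l:kin} identifies it as $(v\cdot\nu)\mu$.
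\end{proof}

We turn to the temperature, beginning with two inequalities. First, as in \cite{BG},
\begin{equation}\label{BG}
\cN_T(u)\le A\quad\Longrightarrow\quad
\|u\|_{L^{22/15}(Q_T)}+\|\nabla u\|_{L^{11/10}(Q_T)}\le C_{A,T}.
\end{equation}
Indeed, $w:=(1+|u|)^{2/5}$ is bounded in $L^2(0,T;H^1(\Omega))$, and
\[
\int_\Omega(1+|u|)^{22/15}dx\le\|w\|_{L^6(\Omega)}^2\,\|1+|u|\|_{L^1(\Omega)}^{2/3}.
\]
So $\nabla u$ is the product of a function bounded in $L^2(Q_T)$ and of $(1+|u|)^{3/5}$, which is bounded in $L^{22/9}(Q_T)$.

Second, let $\|(\chi,\mu,v)\|_T\le A$, and let $\rho$ be a mollifier or the Dirac mass at $0$. For $w\in L^\infty(Q_T)\cap L^2(0,T;H^1(\Omega))$, we have
\begin{equation}\label{trace}
\int_{Q_T}w^2\,d(\rho*\mu)\le C_{A,T}\,\|w\|_{L^\infty(Q_T)}
\|w\|_{L^2(Q_T)}^{1/2}\|w\|_{L^2(0,T;H^1(\Omega))}^{1/2}.
\end{equation}
Indeed, $\int w^2\,d(\rho*\mu_t)$ is at most $A\|w\|_{L^\infty}^2$. It is also at most the right side of \eqref{MZ} with $\lambda=\mu_t$, as we see by applying \eqref{MZ} to translates of $w(t)$. Take the geometric mean of the two bounds, and use the Cauchy--Schwarz inequality in time.

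In the situation of Lemma \ref{l:comp}, we say that $w_n\to w$ \emph{strongly along} $\mu_n$ if these Borel functions are uniformly bounded and, for every $\eps>0$, there is $g\in C(\overline{Q_T})$ with
\[
\limsup_{n\to\infty}\|w_n-g\|_{L^2(\mu_n)}+\|w-g\|_{L^2(\mu)}<\eps .
\]
A continuous function of finitely many such sequences converges in the same sense, by uniform approximation with Lipschitz functions. If moreover $g_n\mu_n\to g\mu$, with $\|g_n\|_{L^2(\mu_n)}$ bounded, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{prod}
w_ng_n\mu_n\to wg\mu .
\end{equation}
If also $w_n\ge0$, then \eqref{prod} and (Fact 2), applied to $\sqrt{w_n}\,g_n$, give
\begin{equation}\label{lsc}
\liminf_{n\to\infty}\int w_n|g_n|^2\,d\mu_n\ge\int w|g|^2\,d\mu .
\end{equation}

In the next two lemmas, $(\chi_n,\mu_n,v_n)$ is a bounded sequence which converges as in Lemma \ref{l:comp}. The kernels $\rho_n$ are either even mollifiers at scales tending to $0$, or all equal to the Dirac mass at $0$. The functions $u_n$ have $\cN_T(u_n)$ bounded.

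\begin{lem}[Convergence of the surface weights]\label{l:weights}
Suppose that $u_n\to u$ in $L^1(Q_T)$. Let $F:\R\to\R$ be bounded and continuous, and let $\zeta\in C(\overline{Q_T})$. Then
\[
\rho_n*(\zeta F(u_n))\to\zeta F(u)\quad\text{strongly along }\mu_n .
\]
\end{lem}

\begin{proof}
By \eqref{BG} and lower semicontinuity, $\cN_T(u)<\infty$. For $R\ge1$, the function $\min\{|u_n|/R,1\}$ is bounded in $L^2(0,T;H^1(\Omega))$, uniformly in $n$ and $R$. Its squared $L^2$-norm is at most $C/R$. The same holds for $u$. So \eqref{trace} gives
\[
(\rho_n*\mu_n)(\{|u_n|\ge R\})+\mu(\{|u|\ge R\})\le CR^{-1/4}.
\]
By Jensen's inequality, $\|\rho_n*w\|_{L^2(\mu_n)}\le\|w\|_{L^2(\rho_n*\mu_n)}$ for bounded Borel $w$. We may therefore assume that $F$ is Lipschitz and that $F'$ has compact support.

Then $F(u_n)$ is bounded in $L^\infty(Q_T)\cap L^2(0,T;H^1(\Omega))$ and converges to $F(u)$ in $L^2(Q_T)$. Let $g_j$ be smooth functions, bounded in the same space, with $g_j\to F(u)$ in $L^2(Q_T)$. By \eqref{trace},
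\[
\limsup_{n\to\infty}\int|F(u_n)-g_j|^2\,d(\rho_n*\mu_n)+\int|F(u)-g_j|^2\,d\mu
\le C\|F(u)-g_j\|_{L^2(Q_T)}^{1/2}.
\]
Also, $\rho_n*(\zeta g_j)\to\zeta g_j$ uniformly. So $g=\zeta g_j$, with $j$ large, has the required property.
\end{proof}

\begin{lem}[Compactness of temperatures]\label{l:temp}
Define the measures
\[
Y_n(t):=e(u_n(t),\rho_n*\chi_n(t))\,dx+e_\Gamma[u_n(t)]\,\rho_n*\mu_{n,t}.
\]
Suppose that there are maps $\tilde Y_n:[0,T]\to C^2(\Omega)^*$ of uniformly bounded variation such that $\eps_n:=\int_0^T\|Y_n-\tilde Y_n\|_{C^2(\Omega)^*}\,dt\to0$. Then $\{u_n\}$ is relatively compact in $L^1(Q_T)$.
\end{lem}

\begin{proof}
Write $c_n:=\rho_n*\chi_n$ and $m_n(t):=\rho_n*\mu_{n,t}$. For $0<h<T$, put $g^h(t):=g(t+h)$ and $\Delta^hg:=g^h-g$.

Let $w$ range over a bounded subset of $L^\infty(Q_{T-h})\cap L^2(0,T-h;H^1(\Omega))$. We claim that, for $0<\delta<1$,
\begin{equation}\label{shift}
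\Bigl|\int_0^{T-h}\langle\Delta^hY_n,w\rangle\,dt\Bigr|
+\Bigl|\int_0^{T-h}\langle\Delta^hm_n,w\rangle\,dt\Bigr|
\le C\delta^{1/4}+C_\delta(h+\eps_n).
\end{equation}
Let $w_\delta$ be the spatial mollification of $w$ at the scale $\delta$. Then $\|w_\delta(t)\|_{C^2}\le C_\delta$. By the bounds on the variations of $\tilde Y_n$ and $m_n$, the contribution of $w_\delta$ is at most $C_\delta(h+\eps_n)$. For the remainder, we have $\|w-w_\delta\|_{L^2}\le C\delta$ and $|Y_n|\le(|u_n|+L)\,dx+Lm_n$. By \eqref{BG} and H\"older's inequality, its bulk contribution is at most $C\delta^{7/11}$. By \eqref{trace} for $\mu_n$ and for its time shift, its surface contribution is at most $C\delta^{1/4}$. This proves \eqref{shift}.

The functions $y_n:=\arctan u_n$ are bounded in $L^\infty(Q_T)\cap L^2(0,T;H^1(\Omega))$. We pair $\Delta^hy_n$ with the identity
\[
\Delta^hY_n=\bigl(e(u_n^h,c_n^h)-e(u_n,c_n^h)\bigr)
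+\bigl(\Delta^he_\Gamma[u_n]\bigr)m_n^h
-\ell[u_n]\Delta^hc_n+e_\Gamma[u_n]\Delta^hm_n .
\]
The first term on the right contributes at least $L^{-1}\|\Delta^hy_n\|_{L^2}^2$. The second contributes a nonnegative amount, since $e_\Gamma$ is nondecreasing. The third contributes $O(\sqrt h)$, by \eqref{holder}. In the fourth, we replace $e_\Gamma[u_n]$ by $e_\Gamma[\min\{u_n,R\}]$, which is bounded in $L^2(0,T;H^1(\Omega))$ for fixed $R>0$. Applying \eqref{shift} to this term and to the left side, we obtain
\[
\|\Delta^hy_n\|_{L^2(Q_{T-h})}^2\le
C\bigl(\sup e_\Gamma-e_\Gamma[R]\bigr)+C_R\delta^{1/4}+C_{R,\delta}(h+\eps_n)+C\sqrt h .
\]
Choose $R$ large and then $\delta$ small. It follows that $\sup_n\|\Delta^hy_n\|_{L^2}\to0$ as $h\downarrow0$. By the Kolmogorov--Riesz theorem, a subsequence of $y_n$ converges a.e. The conclusion follows from \eqref{BG} and Vitali's theorem.
\end{proof}

\section{Proofs of Theorems \ref{t:1} and \ref{t:2}}

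\begin{proof}[Proof of Theorem \ref{t:1}]
Lemma \ref{l:frozen} solves (AP1) on each interval $[t_{i-1},t_i]$. Both $\chi$ and $\mu_t$ match at the nodes. Hence (M2) and \eqref{apbrakke} hold across the nodes, and \eqref{apbrakke} implies (M3).

For (AP2), fix $w\in L^2(\Omega)$, and replace $u_i$ by $w$ in $K_i$ and in the flux $e_\Gamma[u_i]\langle v\rangle_i$. The resulting equation for $u_i$ is given by a continuous, strongly monotone operator on $H^1(\Omega)$. It has a unique solution, which is bounded in $H^1(\Omega)$ independently of $w$. The coefficients are bounded and continuous, so the map $w\mapsto u_i$ is continuous and compact on $L^2(\Omega)$. Schauder's theorem gives a solution of \eqref{apheat}.

We now prove \eqref{apent}. For all $r,\tilde r\in\R$,
\[
\beta(r)e_\Gamma[\tilde r]-s_\Gamma(\tilde r)-M(r)
=\int_r^{\tilde r}\beta'(y)\bigl(e_\Gamma[y]-e_\Gamma[\tilde r]\bigr)\,dy\ge0 .
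\]
In the same way, since $e(\cdot,c)$ is increasing,
\[
\beta(r)e(\tilde r,c)-s(\tilde r,c)\ge\beta(r)r-s_0(r)-c\Lambda(r).
\]
Both are equalities when $\tilde r=r$. Taking $r=u_i(x)$, we obtain
\begin{equation}\label{concave}
S_i-S_{i-1}\ge\beta(u_i)(Z_i-Z_{i-1})+\Lambda(u_i)(c_i-c_{i-1})-M(u_i)(m_i-m_{i-1}).
\end{equation}
For $i=1$, the first inequality is used with $\tilde r=u^0(y)$ and integrated against $\rho(x-y)\,d\mu_0(y)$, and the second is used with $\tilde r=\hat u(x)$.

Next, test \eqref{apheat} with $\beta(u_i)\zeta$. Use $\beta'(u_i)e_\Gamma[u_i]\nabla u_i=\nabla M(u_i)$, and integrate this term by parts. We find
\begin{multline}\label{tested}
\int_\Omega\beta(u_i)\frac{Z_i-Z_{i-1}}\tau\,\zeta\,dx
+\int_\Omega\bigl(\beta(u_i)K_i\nabla u_i-s_\Gamma(u_i)\langle v\rangle_i\bigr)\cdot\nabla\zeta\,dx\\
=\int_\Omega\zeta\bigl(|\beta'(u_i)|K_i\nabla u_i\cdot\nabla u_i-M(u_i)\dv\langle v\rangle_i\bigr)\,dx .
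\end{multline}
Finally, (M2) and \eqref{apbrakke} with $\varphi=\rho(x-\cdot)$ give
\[
c_i-c_{i-1}=\tau\langle v\cdot\nu\rangle_i,\qquad
m_i-m_{i-1}+\tau\dv\langle v\rangle_i\le-\tau\langle H\cdot v\rangle_i .
\]
Since $M\ge0$, these relations, \eqref{concave} and \eqref{tested} yield \eqref{apent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
By \eqref{aplaw} and (A4),
\begin{equation}\label{coerc}
|H|^2+|v|^2\le C_L(H\cdot v+C_L).
\end{equation}
So \eqref{apbrakke} with $\varphi=1$ and Gronwall's inequality bound $\mu_t(\Omega)$ and $\int(|H|^2+|v|^2)\,d\mu$ on $Q_{T+1}$. By \eqref{apbrakke}, the distribution $-\partial_t\mu-\dv(v\mu)-(H\cdot v)\mu$ is nonnegative. Its mass on $Q_T$ is at most $\mu_0(\Omega)+\int_{Q_T}|H||v|\,d\mu$. This bounds $\|(\chi,\mu,v)\|_T$.

Next, take an entropy family with
\begin{equation}\label{betaBG}
\beta(r)=-\int_0^r(1+|y|)^{-6/5}\,dy .
\end{equation}
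Then $|r|/C-C\le-s(r,c)\le C(1+|r|)$. Sum \eqref{apent} with $\zeta=1$. The terms containing $M$, $\Lambda$ and $s_\Gamma$ are bounded by the previous paragraph. This bounds $\cN_T(\bar u)$, for every $T$.

Since $\dv\langle P\rangle_i=\langle H\rangle_i$, the equation \eqref{apheat} says that, for $\zeta\in C^2(\Omega)$,
\begin{multline*}
\int_\Omega\frac{Z_i-Z_{i-1}}\tau\,\zeta\,dx
=\int_\Omega\bigl(e_\Gamma[u_i]\langle v\rangle_i-k(u_i,c_i)\nabla u_i\bigr)\cdot\nabla\zeta\,dx\\
+\int_\Omega D_1[u_i]\bigl(\langle P\rangle_i:\nabla^2\zeta+\langle H\rangle_i\cdot\nabla\zeta\bigr)\,dx .
\end{multline*}
The functions $e_\Gamma$, $k$ and $D_1$ are bounded. With \eqref{BG}, this completes the proof of \eqref{est1}.

By (M2), $\|\bar c-\rho*\chi\|_{L^1(Q_T)}\le\tau\int_{Q_{T+1}}|v|\,d\mu$. For the other term in \eqref{est2}, put
\[
\omega_i:=\int_{t_{i-1}}^{t_i}\bigl(|\nabla\rho|*(|v|\mu_t)+\rho*(|H||v|\mu_t)\bigr)\,dt .
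\]
For $t_{i-1}\le t\le t_i$, the inequality \eqref{apbrakke} gives $m_i-\omega_i\le\rho*\mu_t\le m_{i-1}+\omega_i$. Hence
\[
|\rho*\mu_t-m_i|\le m_{i-1}-m_i+3\omega_i .
\]
Integrate, and sum over $i$. Since $\|\nabla\rho\|_{L^1}\le C\tau^{-1/2}$, the result is at most $C_T\tau(1+\tau^{-1/2})$.
\end{proof}

\section{Proofs of the Main Theorems}

\subsection{Proof of Main Theorem 1}

\noindent\emph{Step 1: compactness.}
Let $\tau_n\downarrow0$, and mark the corresponding approximate solutions and mollifiers with the index $n$. By Theorem \ref{t:2}, Lemma \ref{l:comp} applies, and Lemma \ref{l:temp} applies with $\tilde Y_n=\bar Z_n$. Along a diagonal subsequence we obtain limits $(\chi,\mu,v)$ and $u$. For every $T$, the convergence \eqref{pairs} holds, and
\begin{equation}\label{bulk}
\bar u_n\to u,\quad\bar c_n\to\chi\quad\text{in }L^1(Q_T)\text{ and a.e.},\qquad
\nabla\bar u_n\rightharpoonup\nabla u\quad\text{in }L^{11/10}(Q_T).
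\end{equation}

Let $F$ be bounded and continuous, and let $g_n$ be any of the densities in \eqref{pairs}. Lemma \ref{l:weights} and \eqref{prod} give
\begin{equation}\label{surf}
F(\bar u_n)\,\rho_n*(g_n\mu_n)\to F(u)\,g\mu\quad\text{on }\overline{Q_T}.
\end{equation}
Put $\Pi_n:=\rho_n*(P_n\mu_n)$, so that $\dv\Pi_n=\rho_n*(H_n\mu_n)$. If $F$ is also Lipschitz, then integration by parts and \eqref{surf} give
\begin{equation}\label{surfgrad}
\int_{Q_T}\Pi_n\nabla F(\bar u_n)\cdot\xi\,dxdt\to
-\int_{Q_T}F(u)(P:\nabla\xi+H\cdot\xi)\,d\mu
\quad\text{for }\xi\in C^1(\overline{Q_T})^N .
\end{equation}

\medskip\noindent\emph{Step 2: the motion law.}
The delayed functions $\bar u_n(\cdot-\tau_n)$, set equal to $u_0=0$ on $(0,\tau_n]$, also have $\cN_T$ bounded and converge to $u$ in $L^1(Q_T)$. By Lemma \ref{l:weights}, the coefficients $a_n,b_n$ in \eqref{aplaw} converge to $a[u],b[u]$ strongly along $\mu_n$. So \eqref{prod} gives
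\begin{equation}\label{law}
v=a[u]H+b[u]\nu\quad\mu\text{-a.e.}
\end{equation}
We have $H_n\cdot v_n=|v_n|^2/a_n-(b_n/a_n)\,v_n\cdot\nu_n$, and the same identity holds in the limit. Therefore \eqref{pairs}, \eqref{prod} and \eqref{lsc} show that
\begin{equation}\label{Hv}
\liminf_{n\to\infty}\int w_n\,H_n\cdot v_n\,d\mu_n\ge\int w\,H\cdot v\,d\mu
\quad\text{if }0\le w_n\to w\text{ strongly along }\mu_n .
\end{equation}
Taking $w_n=\varphi$ and using \eqref{apbrakke}, we obtain \eqref{brakke}.

\medskip\noindent\emph{Step 3: the energy balance.}
Let $\varphi$ be a test function. Test \eqref{apheat} with $\tau_n\varphi(t_{i-1})$ and sum over $i$. The left side becomes
\[
-\int_\Omega Z_0\,\varphi(0)\,dx-\int_Q\bar Z_n\varphi_t\,dxdt .
\]
On the right side, replacing $\varphi(t_{i-1})$ by $\varphi(t)$ causes an error $O(\tau_n)$, by the estimates in the proof of Theorem \ref{t:2}. We have $Z_0\to\mathcal E^0$. Using \eqref{est2} and \eqref{bulk}--\eqref{surfgrad}, we conclude that
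\begin{multline}\label{energy}
\int_Q\bigl(e(u,\chi)\varphi_t-k(u,\chi)\nabla u\cdot\nabla\varphi\bigr)\,dxdt\\
+\int_Q\bigl(e_\Gamma[u](\varphi_t+v\cdot\nabla\varphi)+D_1[u]\Delta_\mu\varphi\bigr)\,d\mu
+\int_\Omega\varphi(0)\,d\mathcal E^0=0 .
\end{multline}

\medskip\noindent\emph{Step 4: the inequality for an entropy family.}
Fix an entropy family, and put
\[
B(r):=\int_0^r\beta k_\Gamma\,dy,\qquad
G(r):=\int_0^r\sqrt{|\beta'|k_\Gamma}\,dy,\qquad
\mathcal S^0_\beta:=s(u^0,\chi^0)\,dx+s_\Gamma(u^0)|D\chi^0| .
\]
The functions $B$ and $G$ are bounded and Lipschitz. We claim that $G(u)$ has a tangential gradient on each $Q_T$, and that for every test function $\varphi\ge0$,
\begin{multline}\label{ren}
\int_Q\bigl(s(u,\chi)\varphi_t-\beta(u)k(u,\chi)\nabla u\cdot\nabla\varphi\bigr)\,dxdt\\
+\int_Q\bigl(s_\Gamma(u)(\varphi_t+v\cdot\nabla\varphi)+B(u)\Delta_\mu\varphi\bigr)\,d\mu
+\int_\Omega\varphi(0)\,d\mathcal S^0_\beta\\
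\le-\int_Q\varphi\,|\beta'(u)|k(u,\chi)|\nabla u|^2\,dxdt
-\int_Q\varphi\bigl(|\nabla_\mu G(u)|^2+\pi\bigr)\,d\mu,
\end{multline}
where $\pi:=M(u)H\cdot v+\Lambda(u)\,v\cdot\nu$.

We sum \eqref{apent} as in Step 3. The choice $\zeta=1$ and \eqref{est1} show that the dissipation
\[
|\beta'(\bar u_n)|\,k(\bar u_n,\bar c_n)|\nabla\bar u_n|^2
+\Pi_n\nabla G(\bar u_n)\cdot\nabla G(\bar u_n)
\]
is bounded in $L^1(Q_T)$. So we may again replace $\varphi(t_{i-1})$ by $\varphi(t)$. The left side of \eqref{apent} and the term with $\Lambda$ converge, by \eqref{est2} and \eqref{bulk}--\eqref{surfgrad}. For the term with $M$, we use \eqref{Hv} with $w_n=\rho_n*(\varphi M(\bar u_n))$.

It remains to bound the dissipation from below. If $\Psi'=\sqrt{|\beta'|}$, then $\nabla\Psi(\bar u_n)\rightharpoonup\nabla\Psi(u)$ in $L^2(Q_T)$, while $k(\bar u_n,\bar c_n)$ converges boundedly a.e. This handles the bulk part. For the surface part, $0\le\Pi_n\le(\rho_n*\mu_n)\,\mathrm{Id}$ gives, for $\xi\in C_c^1(Q)^N$,
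\[
\varphi\,\Pi_n\nabla G(\bar u_n)\cdot\nabla G(\bar u_n)
\ge2\,\Pi_n\nabla G(\bar u_n)\cdot\varphi\xi-\varphi|\xi|^2\,\rho_n*\mu_n .
\]
Pass to the limit by \eqref{surfgrad}. The choice $\varphi=1$ on $Q_T$ and the Riesz theorem show that $\nabla_\mu G(u)$ exists. For general $\varphi$, the supremum over $\xi$ gives the lower bound $\int\varphi|\nabla_\mu G(u)|^2\,d\mu$. This proves \eqref{ren}.

\medskip\noindent\emph{Step 5: positivity and the entropy inequality.}
Put $\theta:=\Theta(u)$, which so far may vanish. For $0<p<q<\theta^*$, let $\vartheta=\vartheta(r):=\min\{q,\max\{p,\Theta(r)\}\}$, and define
\[
\beta:=\frac1\vartheta,\qquad s_0:=\frac{r-\psi_0(\vartheta)}\vartheta,\qquad
\Lambda:=\frac{f(\vartheta)}\vartheta,\qquad M:=\frac{\sigma(\vartheta)}\vartheta .
\]
By \eqref{thermo}, this is an entropy family, and for $j=0,1$,
\[
s(r,j)=\min_{p\le y\le q}\frac{e(r,j)-\psi_j(y)}y,\qquad
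s_\Gamma(r)=\min_{p\le y\le q}\frac{e_\Gamma[r]-\sigma(y)}y .
\]
Both minima are attained at $y=\vartheta(r)$.

We let $p\downarrow0$ and $q\uparrow\theta^*$ along sequences. Then $s_\Gamma(r)$ decreases to $\eta_\Gamma[r]$ and stays uniformly bounded. The function $s(r,j)$ decreases to $\eta_j[r]$ for $r>0$, and stays below $C(1+|r|)$. For $r\le0$, we have $s(r,j)\le\eta_j(p)\to-\infty$.

By \eqref{law},
\[
\pi=M(u)\Bigl(\frac{|v|^2}{a(\theta)}+R\,v\cdot\nu\Bigr),\qquad
R:=(f/\sigma)(\vartheta(u))-(f/\sigma)(\theta).
\]
Where $p\le\theta\le q$, we have $R=0$ and $\pi=\gamma(\theta)|v|^2/\theta$. Elsewhere we use Young's inequality. This gives
\begin{equation}\label{production}
\pi\ge1_{\{p\le\theta\le q\}}\frac{\gamma(\theta)}\theta|v|^2-\frac L4M(u)R^2 .
\end{equation}
On $\{\theta<p\}$, the estimate \eqref{fzero} gives $M(u)R^2\le Cp|\log p|^2$. On $\{\theta>q\}$, the function $M(u)R^2$ is uniformly bounded, because $|f/\sigma|\le L^2$ and $\sigma(q)/q$ decreases in $q$. The $\mu$-measure of $\{\theta>q\}\cap Q_T$ tends to $0$, since $u$ is finite $\mu$-a.e. Consequently
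\begin{equation}\label{error}
\int_{Q_T}M(u)R^2\,d\mu\to0\quad\text{for every }T .
\end{equation}

Now use \eqref{ren} with functions $\varphi=\varphi(t)$ which approximate the indicator of $[0,t]$. Note that $\mathcal S^0_\beta\ge\mathcal S^0$, and that $\mathcal S^0$ is finite by (A5). For a.e.\ $t\in(0,T)$, uniformly in $p$ and $q$, we obtain
\[
-\int_\Omega s(u(t),\chi(t))\,dx
+\int_{Q_t}d_\chi(\theta)|\nabla\log\vartheta(u)|^2\,dxdt
+\int_{Q_t}|\nabla_\mu G(u)|^2\,d\mu\le C_T .
\]
The first term is bounded below, since $u\in L^\infty(0,T;L^1(\Omega))$. By monotone convergence, $u>0$ a.e.\ and $\log\theta\in L^\infty(0,T;L^1(\Omega))$. As $d_j\ge L^{-2}$, Poincar\'e's inequality then gives $\log\theta\in L^2(0,T;H^1(\Omega))$. Hence $\theta\in I$ holds both a.e.\ and $\mu$-a.e., and $u=e_0(\theta)$. Thus \eqref{law} and \eqref{energy} give (S1) and (S2).

Finally, we pass to the limit in \eqref{ren} for general $\varphi\ge0$. The terms with $s$, $s_\Gamma$ and $\mathcal S^0_\beta$ converge by dominated convergence. So does the bulk flux, which is dominated by $C(|\nabla\log\theta|+|\nabla u|)$. The functions $B$ and $G$ converge uniformly to $D_2[\,\cdot\,]$ and $D_3[\,\cdot\,]$. By \eqref{tang} and the last estimate, $D_3(\theta)$ has a tangential gradient, which is the weak limit of $\nabla_\mu G(u)$. Lower semicontinuity, monotone convergence, \eqref{production} and \eqref{error} now give (S3).

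With $\varphi=\varphi(t)$, (S2) gives \eqref{cons}. Since $|\ell|\le L$ and $e_\Gamma\ge\sigma(0)$, this bounds $\|u(t)\|_{L^1}$ and $\mu_t(\Omega)$ uniformly in $t$. So the total entropy is bounded above, and (S3) gives
\begin{multline}\label{global}
\esssup_{t>0}\bigl(\|u(t)\|_{L^1}+\|\log\theta(t)\|_{L^1}+\mu_t(\Omega)\bigr)\\
+\int_Q|\nabla\log\theta|^2\,dxdt+\int_Q\frac{\gamma(\theta)}\theta|v|^2\,d\mu<\infty .
\end{multline}
This completes (S0), and the proof. \qed

\subsection{Proof of Main Theorem 2}

We may assume $t_n\ge1$. Let $u_n,\theta_n,\chi_n,\mu_n,v_n$ be the translates of the solution by $t_n$, restricted to $Q_1$.

Let $\varphi_n=\varphi_n(t)\ge0$ be translates of a fixed cutoff, equal to $1$ on $[t_n,t_n+1]$ and supported in $(t_n-1,t_n+2)$. The inequality \eqref{coerc} holds for the solution, by \eqref{law}. So \eqref{brakke} and \eqref{global} bound $\int\varphi_n(|H|^2+|v|^2)\,d\mu$ uniformly in $n$. As in the proof of Theorem \ref{t:2}, they then bound $\|(\chi_n,\mu_n,v_n)\|_1$. Next, \eqref{ren} with $\varphi_n$ and the choice \eqref{betaBG} bounds $\cN_1(u_n)$. By \eqref{energy} and \eqref{BG}, the energy measures of the translates have uniformly bounded variation in $C^2(\Omega)^*$.

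Hence Lemmas \ref{l:comp}--\ref{l:temp} apply, with $\rho_n$ the Dirac mass. Along a subsequence, the interfaces converge to some $(\tilde\chi,\tilde\mu,\tilde v)\in\cM(1)$, and $u_n\to\tilde u$ in $L^1(Q_1)$.

By \eqref{global} and Fatou's lemma, $\tilde u>0$ a.e. Also $\nabla\log\theta_n\to0$ in $L^2(Q_1)$. So $\tilde\theta:=\Theta(\tilde u)$ depends only on $t$, and has values in $I$. Put $F(r):=\min\{1,\gamma[r]/\Theta(r)\}$ for $r>0$, and $F(r):=1$ for $r\le0$. This function is continuous and positive. By Lemma \ref{l:weights}, \eqref{lsc} and \eqref{global},
\[
\int F(\tilde u)|\tilde v|^2\,d\tilde\mu
\le\liminf_{n\to\infty}\int\frac{\gamma(\theta_n)}{\theta_n}|v_n|^2\,d\mu_n=0 .
\]
Thus $\tilde v=0$. By (M2), $\tilde\chi=\chi_\infty$ is independent of time.

By Lemma \ref{l:weights} and \eqref{prod}, we can pass to the limit in \eqref{energy} for $\varphi\in C_c^\infty(Q_1)$. The bulk flux and the transport term vanish in the limit. The surface conduction term vanishes too, because $\tilde\theta$ is constant in space and $\int_\Omega\Delta_{\tilde\mu}\varphi\,d\tilde\mu_t=0$. Therefore the measure
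\[
e_{\chi_\infty}(\tilde\theta(t))\,dx+e_\Gamma(\tilde\theta(t))\,\tilde\mu_t
\]
is the same for a.e.\ $t$. Since $e_0$ and $e_1$ are strictly increasing, its absolutely continuous part shows that $\tilde\theta$ is a constant $\theta_\infty\in I$. Its singular part then shows that $\tilde\mu_t=\lambda_\infty$ is independent of $t$.

The limit of \eqref{law} is $\sigma(\theta_\infty)H_\infty\lambda_\infty=f(\theta_\infty)D\chi_\infty$. The limit of \eqref{cons}, integrated over $(t_n,t_n+1)$, is the asserted energy identity. \qed

\begin{thebibliography}{99}
\bibitem{Lu} Luckhaus, S. Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature. \emph{European J. Appl. Math.}, \textbf{1}:101--111, 1990.
\end{thebibliography}

\end{document}
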